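# The sharp Rellich inequality on $\mathbb Z^d$: the Euclidean constant survives exactly up to dimension eight

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $d\ge5$, we prove that the best constant in the Rellich inequality on $\mathbb Z^d$ equals the Euclidean constant $d^2(d-4)^2/16$ if and only if $d\le 8$. For $d\ge9$ it is strictly smaller and is attained. We also prove that the Euclidean constant holds in every dimension, and for every real order $0<s<d/2$, once $|n|^2$ is replaced by $|n|^2+d/4$ in the weight.

## 1. Introduction

Let $\Delta u(n)=\sum_{m\sim n}(u(n)-u(m))$ on $\mathbb Z^d$, and let $\|\cdot\|$ be the $\ell^2$ norm. For $d\ge5$, let $\mathcal C(d)$ be the best constant in

$$\sum_{n\in\mathbb Z^d}|\Delta u(n)|^2\ \ge\ \mathcal C(d)\sum_{n\ne0}\frac{|u(n)|^2}{|n|^4},\qquad u\in C_c(\mathbb Z^d),\quad u(0)=0 .$$

Rellich's sharp constant on $C_c^\infty(\mathbb R^d\setminus\{0\})$ is $c^2$, where
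$$c=d(d-4)/4 .$$
Taking $u(n)=f(n/N)$ and letting $N\to\infty$ gives $\mathcal C(d)\le c^2$. We decide when equality holds.

**Previous results.** Keller, Pinchover and Pogorzelski [9] obtained lattice Rellich weights of order $|n|^{-4}$. Gupta [3] showed that $\mathcal C(d)$ has order $d^2$. Gupta [4] and Huang–Ye [7] proved $\mathcal C(d)\sim4d^2$, and [4] gives explicit, non-sharp lower bounds for $d\ge5$. Lizama [11] refined the asymptotics to
$$\mathcal C(d)=4d^2-\tfrac{46}3d-\tfrac{7729}{540}+O(1/d).$$
To my knowledge, $\mathcal C(d)$ was not known for any $d\ge5$.

The first-order problem was settled recently. The lattice Hardy constant equals $(d-2)^2/4$ for $d=3$ (Alpay [1], Lizama [10]), for $d=4$ [10], and for $5\le d\le8$ (Alpay [2]). It is smaller for $d\ge9$ [10]. Those lower bounds use the Markov property of $\Delta$, which $\Delta^2$ lacks.

**Theorem 1.** *For $5\le d\le 8$ we have $\mathcal C(d)=d^2(d-4)^2/16$, that is,*
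$$\mathcal C(5)=\tfrac{25}{16},\qquad \mathcal C(6)=9,\qquad \mathcal C(7)=\tfrac{441}{16},\qquad \mathcal C(8)=64 .$$
*For every $d\ge9$ we have $\mathcal C(d)<d^2(d-4)^2/16$, and $\mathcal C(d)$ is attained in the completion of the admissible functions under $\|\Delta u\|$.*

Strictness is elementary for $d\ge11$. The delicate cases are $d=8$ and $d=9$.

**Theorem 2.** *Let $d\ge1$ and $0<s<d/2$. For all $u\in C_c(\mathbb Z^d)$,*
$$\langle u,\Delta^su\rangle\ \ge\ H_{d,s}\sum_{n\in\mathbb Z^d}\frac{|u(n)|^2}{(|n|^2+d/4)^s},\qquad H_{d,s}=4^s\,\frac{\Gamma(\frac{d+2s}4)^2}{\Gamma(\frac{d-2s}4)^2},$$
*and $H_{d,s}$ is best possible.*

Here $H_{d,s}$ is the sharp Euclidean constant of Herbst and Yafaev [6, 12], and $H_{d,2}=c^2$. The case $s=1$ follows by duality from the first-order lemma of [4]. Optimal fractional weights, expressed through lattice Riesz kernels, are due to Hake, Keller and Pogorzelski [5]. The point of Theorem 2 is an elementary weight with the sharp constant at every order.

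**Method.** We start from the idea of [4], which builds on [8]. One passes to a zero-average function on the torus, lowers the order by Cauchy–Schwarz, and applies a ground state representation.

In [4] the resulting error term is absorbed by the Poincaré inequality, which loses a constant factor in fixed dimension. For Theorem 1 we avoid this loss by applying the ground state representation to the Fourier coefficients, where zero average is a Dirichlet condition. There we use a weighted form of Alpay's reciprocal edge fields and affine minorants [1, 2]. For Theorem 2 we stay on the torus and keep the error term as a shift in the weight.

**Conventions.** We take functions on $\mathbb Z^d$ to be real, without loss of generality. We write $r=|n|^2$ and $W(x)=\sum_j(2-2\cos x_j)$. Orbits under signed permutations are named by their nonzero entries, so $(2,1^3)$ is the orbit of $(2,1,1,1,0,\dots,0)$. Each table entry is a finite evaluation of a displayed formula, rounded in the stated direction.

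## 2. Reduction to first order

Put $v=u/r$, with $v(0)=0$, and $\varphi(x)=\sum_n v(n)e^{in\cdot x}$. Then $\varphi$ has zero average, and $\Delta u$ has Fourier series $-W\sum_j\partial_j^2\varphi$. With normalized measure on the torus,

$$\langle\Delta u,v\rangle+d\|v\|^2=\int_{\mathbb T^d}\Big(W|\nabla\varphi|^2+\tfrac12W|\varphi|^2\Big)=\sum_{\{n,m\}:\,n\sim m}\frac{|n|^2+|m|^2}2\,\big(v(n)-v(m)\big)^2=:\mathcal E(v).$$

The first equality is integration by parts, since $\sum_j\partial_j^2W=2d-W$. To identify the two outer expressions, sum the identity
$$(rv-r'v')(v-v')=\tfrac{r+r'}2(v-v')^2+\tfrac{r-r'}2(v^2-v'^2)$$
over all edges and use $\Delta r=-2d$.

**Proposition 3.** *If $5\le d\le8$, $v\in C_c(\mathbb Z^d)$ and $v(0)=0$, then $\mathcal E(v)\ge\frac{d^2}4\|v\|^2$.*

This gives $c\|v\|^2\le\langle\Delta u,v\rangle\le\|\Delta u\|\,\|v\|$, which proves Theorem 1 for $5\le d\le8$.

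For a directed edge from $n\ne0$ to $m=n+\sigma e_i$, where $\sigma=\pm1$, put
$$k=\sigma n_i,\qquad h=k+\tfrac12,\qquad a=r+h=\tfrac12(|n|^2+|m|^2).$$
Reversing the edge preserves $a$ and changes the sign of $h$.

Call numbers $B(n,m)$ *admissible* if $B(n,0)=\frac12$ and, on every edge avoiding the origin,
$$B(n,m)<a,\qquad \big(a-B(n,m)\big)\big(a-B(m,n)\big)=a^2. \tag{1}$$
On such an edge, $a(v(n)-v(m))^2-B(n,m)v(n)^2-B(m,n)v(m)^2$ is a perfect square. An edge $\{n,0\}$ contributes exactly $\frac12v(n)^2$ to $\mathcal E$. Hence
$$\mathcal E(v)\ge\sum_{n\ne0}V(n)v(n)^2,\qquad V(n)=\sum_{m\sim n}B(n,m).$$
It therefore suffices to find an admissible $B$ with $V\ge d^2/4$.

Our $B$ will depend only on $(r,k)$. Set $G(r,k)=B(r,k)+B(r,-k)$ and
$$V_k(r)=d\,G(r,0)+\frac r{k^2}\big(G(r,k)-G(r,0)\big).$$
Then, with $k$ ranging over integers,
$$V(n)=\sum_iG(r,n_i)=\sum_{i:\,n_i\ne0}\frac{n_i^2}r\,V_{|n_i|}(r)\ \ge\ \min_{1\le k\le\sqrt r}V_k(r). \tag{2}$$

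## 3. Proof of Proposition 3

### 3.1. Dimensions five, six and seven

Let $b=d/2$. On edges avoiding the origin take
$$B=a+bh-\sqrt{a^2+b^2h^2},$$
which satisfies (1). For $d=7$ only, change the values on the edges between $(1)$ and $(1^2)$ to $B(1,0)=5/6$ and $B(2,-1)=-15/8$. Condition (1) still holds.

**Large $r$.** Suppose that $r(b-2)\ge C:=1+b^2$. This means $r\ge15,\,10,\,9$ for $d=5,6,7$ respectively. Put
$$z=r+\tfrac12,\qquad P=z^2+\tfrac{b^2}4,\qquad w=r+\tfrac C2 .$$
Then $G(r,k)=b+2z-2g(k)$, where
$$2g(k)=\sqrt{P+2wk+Ck^2}+\sqrt{P-2wk+Ck^2}.$$

The function $g$ is even and convex, so $g\ge\sqrt P$. The two square roots differ by $2wk/g$, and hence $g^2+w^2k^2/g^2=P+Ck^2$. Put $F=w^2/C$ and $E=P-F=b^2r^2/C$. Solving for $k^2$ gives
$$k^2=Y(g):=\frac{g^2-P}{C-w^2/g^2}=\frac1C\Big(g^2-E-\frac{EF}{g^2-F}\Big).$$

On $[\sqrt P,\infty)$ the function $Y$ is increasing. Our assumption on $r$ says that $F/E\le1/4$, so $Y$ is also convex there:
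$$CY''=2-\frac{6EF}{(g^2-F)^2}-\frac{8EF^2}{(g^2-F)^3}\ \ge\ 2-6\frac FE-8\frac{F^2}{E^2}\ \ge\ 0 .$$

Let $\bar g$ be the mean of $g(n_1),\dots,g(n_d)$. Jensen's inequality gives $Y(\bar g)\le r/d$. The desired bound $V(n)\ge b^2$ is equivalent to $\bar g\le g_*:=z+b/4$. Since $g_*>\sqrt P$, it suffices to show $Y(g_*)\ge r/d$. This rearranges to
$$(w-g_*)\,\frac{r(w+g_*)}{g_*^2}\ \ge\ \frac{b^2(3b-4)}8. \tag{3}$$

We have $w-g_*=b(2b-1)/4$. In the stated ranges,
$$r(w+g_*)-2g_*^2=r\Big(\frac{b^2}2-\frac{3b}4-1\Big)-\frac{(b+2)^2}8\ge0 .$$
So the left side of (3) is at least $b(2b-1)/2$. Thus (3) follows from $3b^2-12b+4\le0$, which holds for $b=\frac52,3,\frac72$.

**Small $r$.** The remaining values of $\min_kV_k(r)$, rounded down, are as follows.

| $r$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|---|
| $d=5$ | 8.62 | 6.56 | 6.67 | 6.61 | 6.58 | 6.55 | 6.52 | 6.50 | 6.48 |
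| $d=6$ | 11.13 | 9.03 | 9.31 | 9.36 | 9.35 | 9.31 | 9.27 | 9.24 | 9.21 |
| $d=7$ | 12.43 | 13.11 | 12.29 | 12.46 | 12.49 | 12.47 | 12.44 | 12.41 | |

For $d=5$ and $r=10,\dots,14$ the values are $6.46,\ 6.44,\ 6.42,\ 6.41,\ 6.39$. All entries exceed the respective targets $6.25$, $9$ and $12.25$. By (2), this completes the proof for $d\le7$.

### 3.2. Dimension eight

Let
$$D(a,h)=a^2-\tfrac a4+2ah+3h^2+\tfrac38=3\big(h+\tfrac a3\big)^2+\tfrac23a^2-\tfrac a4+\tfrac38>0 .$$
Define $B$ by $a-B=a\,D(a,-h)/D(a,h)$, so that (1) holds. With $P=4r^2+7r+7$, this reads
$$B(r,k)=\frac{2(2r+2k+1)^2(2k+1)}{P+(16r+23)k+24k^2}. \tag{4}$$

Replace six of these values by
$$B(1,0)=0.961,\qquad B(2,0)=1.34,\qquad B(3,0)=1.533,$$
$$B(1,1)=2.05,\qquad B(2,1)=2.638,\qquad B(3,1)=3.112 .$$
On the reversed edges use the values $-aB/(a-B)$ required by (1). As before, $B(1,-1)=\frac12$. These changes affect only vertices with $r\le6$.

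The eleven orbits with $r\le7$ have the following values of $V$, rounded down.

| orbit | $V$ | orbit | $V$ |
|---|---|---|---|
| $(1)$ | 16.004 | $(1^7)$ | 16.324 |
| $(1^2)$ | 16.007 | $(2)$ | 16.100 |
| $(1^3)$ | 16.002 | $(2,1)$ | 16.005 |
| $(1^4)$ | 16.008 | $(2,1^2)$ | 16.004 |
| $(1^5)$ | 16.215 | $(2,1^3)$ | 16.284 |
| $(1^6)$ | 16.295 | | |

Now let $r\ge8$. Put $y=k^2$ and $\rho=4r^2+r-5$, and let $Z>0$ be the product of the denominators of (4) at $k$ and $-k$. Adding the fractions gives
$$V_k(r)-16=\frac{2(A_0+A_1y+4608\rho y^2)}{PZ},$$
where
$$\begin{aligned}
A_0&=4\rho\,(4r^3+126r^2+57r)+(48r^3-40r^2-2422r-1960),\\
A_1&=-16\rho\,(211r+49)+(128r^2-1336r+3800).
\end{aligned}$$

The last parenthesis in each line is positive for $r\ge8$. Therefore
$$A_0+A_1y+4608\rho y^2\ \ge\ 4\rho\,\big[\,4r^3+126r^2+57r-4(211r+49)y+1152y^2\,\big].$$
As a quadratic in $y$, the bracket has discriminant
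$$-16\,(1152r^3-8233r^2-4262r-2401).$$
The cubic equals $26415$ at $r=8$ and increases thereafter. So the bracket is positive, and (2) gives $V>16$. This proves Proposition 3. ∎

## 4. Strict inequality for $d\ge9$

Write $Q(u)=\|\Delta u\|^2-c^2\|u/r\|^2$. We need an admissible $u$ with $Q(u)<0$.

For $d\ge13$ take $u=\delta_{e_1}$, whose Rayleigh quotient is $4d^2+2d<c^2$.

For $d=11,12$ let $u$ equal $20,5,1$ on $(1),(1^2),(1^3)$, and zero elsewhere. Then $\|\Delta u\|^2$ equals $3504600$ and $4763760$ respectively. The quotients are below $340$ and $417$, while $c^2$ equals $370.5625$ and $576$.

From now on $d\in\{9,10\}$ and $p=(d-4)/4$, so that $c=4p(p+1)$. We estimate the renormalized energy of the Euclidean ground state $r^{-p}$.

### 4.1. The renormalized energy

Negative powers of $0$ are read as $0$. For $p\le q\le p+\frac12$ put
$$u_q=r^{-q},\qquad v_q=r^{-q-1},\qquad c_q=4q(q+1),\qquad \lambda_q=2q(d-2-2q),$$
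and let $R_q=\Delta u_q-\lambda_qv_q$. Then $c_p=\lambda_p=c$. Taylor's formula gives $R_q=O(r^{-q-2})$, uniformly in $q$.

If $q>p$, cutting $u_q$ off smoothly at radius $N$ changes $Q$ by $O(N^{-4(q-p)})$. So we may use $u_q$, or a finite modification of it vanishing at $0$, as a test function.

Let $N_\ell(j)$ count the points of $\mathbb Z^\ell$ with squared norm $j$. Writing $r_k=j+k^2$, define
$$t_k=(r_k^{-q}-r_{k+1}^{-q})(r_k^{-q-1}-r_{k+1}^{-q-1})-c_qk^2r_k^{-2q-3},$$
$$L_q(j)=\sum_{k\in\mathbb Z}t_k=2\sum_{k\ge0}t_k,\qquad \Lambda_q=\sum_{j\ge0}N_{d-1}(j)L_q(j).$$

Let $q>p$. By symmetry, $\|v_q\|^2=d\sum_n n_1^2r^{-2q-3}$. Summation by parts along coordinate lines therefore gives
$$\langle\Delta u_q,v_q\rangle=c_q\|v_q\|^2+d\Lambda_q.$$
Expanding $\|R_q\|^2$, we obtain
$$Q(u_q)=\|R_q\|^2+2d\lambda_q\Lambda_q+\big(c_q^2-c^2-(c_q-\lambda_q)^2\big)\|v_q\|^2 .$$

As $q\downarrow p$, we have $\|v_q\|^2\sim|S^{d-1}|/(4(q-p))$, and its coefficient is asymptotic to $4c(d-2)(q-p)$. We show in §4.2 that $L_q(j)=O(j^{-(d+1)/2})$ uniformly in $q$. Write $R=R_p$, $L=L_p$ and $\Lambda=\Lambda_p$. Dominated convergence then gives
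$$Q_*:=\lim_{q\downarrow p}Q(u_q)=\|R\|^2+2cd\,\Lambda+c(d-2)\,|S^{d-1}|. \tag{5}$$

### 4.2. The line sums

Let $j\ge1$. Write $r^{-q}$ and $r^{-q-1}$ as Gamma integrals of $e^{-\tau r}$ and $e^{-\sigma r}$. Substitute $\tau=xT$ and $\sigma=(1-x)T$, and put $y=x(1-x)$. The sum over $k$ becomes
$$\sum_k\big(e^{-\tau k^2}-e^{-\tau(k+1)^2}\big)\big(e^{-\sigma k^2}-e^{-\sigma(k+1)^2}\big)=2\sum_ke^{-Tk^2}-2e^{-yT}\sum_ke^{-T(k+x)^2}.$$

Let $\mathbb E$ denote expectation for $x\sim\mathrm{Beta}(q,q+1)$. Then $c_q/\Gamma(2q+3)=4\,\mathbb Ey/\Gamma(2q+1)$, and Poisson summation gives
$$L_q(j)=\frac{\sqrt\pi}{\Gamma(2q+1)}\int_0^\infty T^{2q-1/2}e^{-jT}\sum_{m\in\mathbb Z}e^{-\pi^2m^2/T}\,\mathbb E\Phi_m\,dT, \tag{6}$$
$$\Phi_m=2-2yT-2e^{-yT}\cos(2\pi mx)+4\pi^2m^2y .$$
The sum over $m$ is $O(T^2+T^8)$. Hence $L_q(j)=O(j^{-2q-5/2})$, which is the bound used for (5).

Now take $q=p$. Then $(\mathbb Ey,\mathbb Ey^2)$ equals $(\frac5{28},\frac{45}{1232})$ for $d=9$ and $(\frac3{16},\frac5{128})$ for $d=10$. Since $y\le\frac14$,
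$$\Phi_0\le-y^2T^2(1-T/12).$$
Also $\Phi_0\le0$, so $\mathbb E\Phi_m\le4+4\pi^2m^2\,\mathbb Ey\le11.41\,m^2$ for $m\ne0$. Using $e^{-t}\le(7/(et))^7$, the terms with $m\neq0$ total at most
$$22.82\,\zeta(12)\Big(\frac7{e\pi^2}\Big)^7T^7\le0.0019\,T^7 .$$

Insert these bounds in (6). For $d=10$, $L(j)$ is at most a positive multiple of $-(1-\frac{11}{24j}-\frac{1060}{j^5})$, so $L(j)<0$ for $j\ge6$. For $d=9$,
$$L(j)\le-\frac{36}{77}\,\frac{\eta(j)}{j^3},\qquad \eta(j)=\frac1{j^2}\Big(1-\frac5{12j}-\frac{790}{j^5}\Big),$$
and $0<\eta(j)<j^{-2}$ for $j\ge6$.

Jacobi's eight-square formula is $N_8(j)=16\sum_{t\mid j}(-1)^{j+t}t^3$ for $j\ge1$. It implies
$$14j^3\le N_8(j)\le19.24\,j^3,\qquad\text{and}\qquad N_8(j)\ge16j^3\ \text{ if } j\not\equiv2\pmod 4. \tag{7}$$
We have $\sum_{j\ge6}\eta(j)>0.1699$ and $\sum_{j=6,10,14,\dots}j^{-2}<0.0585$. So for $d=9$,
$$\sum_{j\ge6}N_8(j)L(j)\le-\tfrac{36}{77}\,(16\cdot0.1699-2\cdot0.0585)<-1.216 .$$

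Next let $j\le5$. The $k$-derivatives of $r_k^{-p}$ and $r_k^{-p-1}$ decrease in absolute value for $k\ge5$, and their product is $ck^2r_k^{-2p-3}$. So $t_k\le0$ for $k\ge5$. The values of $2N_{d-1}(j)\sum_{k=0}^4t_k$, rounded up, are:

| $j$ | 0 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
| $N_8(j)$ | 1 | 16 | 112 | 448 | 1136 | 2016 |
| value, $d=9$ | −18.962 | 8.215 | 0.525 | −0.279 | −0.336 | −0.239 |
| $N_9(j)$ | 1 | 18 | 144 | 672 | 2034 | 4320 |
| value, $d=10$ | −26.329 | 12.121 | 0.910 | −0.191 | −0.344 | −0.283 |

Adding the contributions gives
$$\Lambda\le-12.292\quad(d=9),\qquad \Lambda\le-14.116\quad(d=10). \tag{8}$$

### 4.3. The residual

We have $R(0)=-2d$. For $n\ne0$, with $f(r)=r^{-p}$,
$$R(n)=\sum_i\big[2f(r)-f(r+1+2n_i)-f(r+1-2n_i)\big]-cf(r)/r .$$
The orbits with $1\le r\le8$ are:

- $(1^k)$ for $k\le8$, of size $2^k\binom dk$;
- $(2,1^{k-1})$ for $k\le5$, of size $k2^k\binom dk$;
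- $(2,2)$, of size $2d(d-1)$.

The sums $\sum_{|n|^2=r}R(n)^2$, rounded up, are:

| $r$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | total |
|---|---|---|---|---|---|---|---|---|---|
| $d=9$ | 0.43 | 53.65 | 5.81 | 5.45 | 3.63 | 2.62 | 1.47 | 0.58 | 73.64 |
| $d=10$ | 44.35 | 126.61 | 15.74 | 10.19 | 5.69 | 4.17 | 2.74 | 1.40 | 210.89 |

**Lemma 4.** *Let $r\ge9$ and $\theta=r^{-2}\sum_in_i^4\in[1/d,1]$. Then $|R(n)|\le K\theta\,r^{-p-2}$, where $K=50$ for $d=9$ and $K=72$ for $d=10$.*

*Proof.* Put $x=1/r\le1/9$. Write $R=A-\sum_iU(n_i)$, where
$$U(k)=f(r+1+2k)+f(r+1-2k)-2f(r+1)-4k^2f''(r+1),$$
$$r^pA=2d\big(1-(1+x)^{-p}\big)-cx\big(1+(1+x)^{-p-2}\big).$$
For $k^2\le r$, the function $U$ is a power series in $k^2$ with nonnegative coefficients. Its first term is $\frac43f''''(r+1)k^4$.

The alternating Taylor bounds for negative powers of $1+x$ give
$$0\le c-\alpha x\le r^{p+2}A\le c-\beta x+\gamma x^2,\qquad r^{p+2}\sum_iU(n_i)\ge\delta\big(1-(p+4)x\big).$$
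Here $(\alpha,\beta,\gamma,\delta)$ is $(78,50,136,5.75)$ for $d=9$ and $(119,74,217,7.875)$ for $d=10$. In both cases $\beta-\delta(p+4)\ge\gamma/9$. Hence
$$r^{p+2}R\le c-\delta\le K/d\le K\theta .$$

For the lower bound, $\sum_iU(n_i)\le\theta\,U(\sqrt r)$ and $A\ge0$ give $R\ge\theta\,(A-U(\sqrt r))$. Using $1-(1+x)^{-p}\ge px-\frac12p(p+1)x^2$, we get
$$r^{p+2}\big(A-U(\sqrt r)\big)\ge-(d-1)p(p+1)-\frac{(1+\sqrt x)^{-2p}+(1-\sqrt x)^{-2p}-2-2p(2p+1)x}{x^2}.$$
The fraction increases with $x$. At $x=1/9$ it is below $22$ for $d=9$ and below $38$ for $d=10$. So the right side is at least $-44.5$ and $-71.75$ respectively. ∎

By Cauchy–Schwarz, $\theta^2\le r^{-3}\sum_in_i^6$. Therefore
$$\sum_{r\ge9}R(n)^2\le K^2d\,S,\qquad S=\sum_{\substack{k\in\mathbb Z,\ j\ge0\\ j+k^2\ge9}}N_{d-1}(j)\,k^6\,(j+k^2)^{-2p-7}.$$

**The case $d=10$.** By (7), for $j\ge1$,
$$N_9(j)\le19.24\big(j^3+\tfrac{32}{35}j^{7/2}\big)+2\le39\,j^{7/2}.$$
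When $j+k^2=r$ we have $k^6j^3\le r^6/64$. So for $r\ge9$,
$$\sum_kk^6N_9(r-k^2)\le\tfrac{78}{64}r^7+2r^3\le1.22\,r^7 .$$
Thus $K^2dS\le51840\cdot1.22\sum_{r\ge9}r^{-3}<440$.

**The case $d=9$.** The terms with $j=0$ total less than $2\cdot10^{-6}$. For $j\ge1$ we use (7) and bound $\sum k^6j^3(j+k^2)^{-19/2}$ in three ranges.

- For $|k|=1$, the sum is at most $2\int_8^\infty r^{-13/2}dr<3.93\cdot10^{-6}$.
- For $|k|=2$, it is at most $128\int_8^\infty(r-4)^3r^{-19/2}dr<5.03\cdot10^{-5}$, since the integrand decreases.
- For $|k|\ge3$, the summand is unimodal in $j$, so its sum is at most its integral plus its maximum. Both the integral and the maximum of $t^3(1+t)^{-19/2}$ on $(0,\infty)$ are below $0.0027$. This range therefore contributes at most $0.0054\sum_{k\ge3}(k^{-5}+k^{-7})<3.36\cdot10^{-5}$.

Multiplying by $19.24$ and adding the terms with $j=0$ gives $S<0.0017$. Hence $K^2dS<38.25$.

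Including the origin and the tabulated shells, we have shown
$$\|R\|^2\le435.89\quad(d=9),\qquad \|R\|^2\le1050.89\quad(d=10). \tag{9}$$

### 4.4. Conclusion

For $d=10$ we have $|S^9|=\pi^5/12<25.5017$. By (5), (8) and (9),
$$Q_*\le1050.89-300\cdot14.116+120\cdot25.5017<-123 .$$
Hence $\mathcal C(10)<c^2$.

For $d=9$ we have $|S^8|=32\pi^4/105<29.6866$, and so
$$Q_*\le435.89-202.5\cdot12.292+78.75\cdot29.6866<284.6 .$$
We now correct the test function on the unit sphere. Let $\chi$ be the indicator of the orbit $(1)$. Then $Q(\chi)=6750-18c^2=4471.875$.

The values of $\Delta u_p$ at $0,\ e_1,\ 2e_1,\ e_1+e_2$ are $-18,\ 11.09605\ldots,\ -0.02213\ldots,\ 1.75467\ldots$ respectively. They give $\Delta^2u_p(e_1)-c^2>63.11$. Therefore
$$\lim_{q\downarrow p}Q\big(u_q-\tfrac14\chi\big)=Q_*-9\big(\Delta^2u_p(e_1)-c^2\big)+\tfrac1{16}Q(\chi)<284.6-567.99+279.5<0 .$$
Hence $\mathcal C(9)<c^2$. ∎

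## 5. All orders, and existence of optimizers

**Proof of Theorem 2.** On $\mathbb T^d$ let $\mathcal L=-\sum_j\partial_j^2+d/4$. This is the Fourier multiplier $|n|^2+d/4$. Put $w_j=2-2\cos x_j$ and $G_t=t^{-d/2}e^{-W/(4t)}$.

Since $\sum_j\partial_j^2W=2d-W$ and $|\nabla W|^2=4W-\sum_jw_j^2$, we have the identity
$$(\partial_t+\mathcal L)\,G_t=G_t\sum_j\Big(\frac{w_j}{4t}-\frac12\Big)^2\ \ge\ 0 .$$
By the maximum principle, $e^{-\tau\mathcal L}G_t\le G_{t+\tau}$.

For $0<\gamma<d/2$ put
$$I_\gamma=\frac1{\Gamma(\gamma)}\int_0^\infty G_t\,t^{\gamma-1}dt=\frac{\Gamma(d/2-\gamma)}{\Gamma(\gamma)}\Big(\frac4W\Big)^{d/2-\gamma}.$$
The formula $\mathcal L^{-s}=\Gamma(s)^{-1}\int_0^\infty\tau^{s-1}e^{-\tau\mathcal L}d\tau$ and the Beta integral give $\mathcal L^{-s}I_\gamma\le I_{\gamma+s}$. For $\gamma=(d-2s)/4$ this reads
$$\big(W^{-s/2}\mathcal L^{-s}W^{-s/2}\big)\,W^{-d/4}\le H_{d,s}^{-1}\,W^{-d/4}.$$

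The operator in parentheses has a nonnegative symmetric kernel. By Schur's test its norm on $L^2(\mathbb T^d)$ is at most $H_{d,s}^{-1}$. Evaluating its quadratic form at $W^{s/2}\hat u$ gives
$$\langle\hat u,\mathcal L^{-s}\hat u\rangle\le H_{d,s}^{-1}\langle\hat u,W^s\hat u\rangle ,$$
which is the stated inequality by Parseval's identity.

For sharpness take $u(n)=f(n/N)$ with $f\in C_c^\infty(\mathbb R^d)$. After multiplication by $N^{2s-d}$, the left side tends to $\|(-\Delta_{\mathbb R^d})^{s/2}f\|_2^2$ by Poisson summation. The sum on the right tends to $\int|f|^2|x|^{-2s}dx$. Since $H_{d,s}$ is sharp in $\mathbb R^d$ [6, 12], it is sharp here. ∎

**Attainment for $d\ge9$.** Let $\mathcal H$ be the completion of the admissible functions under $\|\Delta u\|$. Put
$$M(u)=\|u/r\|^2,\qquad Q_0(u)=\|\Delta u\|^2-\mathcal C(d)M(u)\ge0.$$
By Theorem 2, $M$ and the point evaluations are continuous on $\mathcal H$.

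Take $u_k$ with $M(u_k)=1$ and $Q_0(u_k)\to0$. Passing to a subsequence, $u_k\rightharpoonup u$, and $z_k=u_k-u$ tends to $0$ weakly and pointwise. Since $Q_0(u_k)=Q_0(u)+Q_0(z_k)+o(1)$, we get $Q_0(u)=0$ and $Q_0(z_k)\to0$.

The ratio of $(r+d/4)^{-2}$ to $r^{-2}$ tends to $1$ at infinity. So Theorem 2 with $s=2$ gives
$$Q_0(z_k)\ge\big(c^2-\mathcal C(d)\big)M(z_k)-o(1).$$
By Section 4 the coefficient is positive, so $M(z_k)\to0$. Hence $M(u)=1$ and $u$ is an optimizer. This completes the proof of Theorem 1. ∎

## References

1. N. Alpay, *The sharp discrete Hardy inequality on $\mathbb Z^3$*, preprint, 2026.
2. N. Alpay, *Sharp discrete Hardy constants in low dimensions*, arXiv:2610.05421.
3. S. Gupta, *Hardy and Rellich inequality on lattices*, Calc. Var. Partial Differential Equations 62 (2023).
4. S. Gupta, *Sharp asymptotics for higher-order Hardy constants on lattices*, arXiv:2607.15181.
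5. P. Hake, M. Keller, F. Pogorzelski, *Optimal Hardy inequality for fractional Laplacians on the lattice*, arXiv:2601.00902.
6. I. Herbst, *Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$*, Comm. Math. Phys. 53 (1977).
7. X. Huang, D. Ye, *Asymptotically sharp Hardy–Rellich inequalities on lattices*, arXiv:2607.23057.
8. L. Kapitanski, A. Laptev, *On continuous and discrete Hardy inequalities*, J. Spectr. Theory 6 (2016).
9. M. Keller, Y. Pinchover, F. Pogorzelski, *From Hardy to Rellich inequalities on graphs*, Proc. London Math. Soc. 122 (2021).
10. C. Lizama, *Sharp discrete Hardy constants in dimensions three and four and strict upper bounds from dimension nine*, arXiv:2608.30831.
11. C. Lizama, *Three-term asymptotics for discrete Hardy–Rellich constants in high dimension*, arXiv:2608.30888.
12. D. Yafaev, *Sharp constants in the Hardy–Rellich inequalities*, J. Funct. Anal. 168 (1999).
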